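\documentclass[fontsize=11pt,a4paper,DIV=12]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{booktabs}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}

\def\qedclaim{\hfill$\triangle$\medskip}

\title{Signotopes:\\ On Bundles and Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2cm}

\begin{abstract}
Signotopes of rank $r$ encode a class of simple arrangements of pseudohyperplanes in $\mathbb{R}^{r-1}$. Their fliples correspond to the bounded simplicial cells. Felsner and Weil (2001) conjectured that the flip graph of $r$-signotopes on $n$ elements has minimum degree $n-r+1$ and is $(n-r+1)$-connected. The bound on the degree is known for pseudolines and for arrangements of proper hyperplanes.

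We disprove both parts of the conjecture for every rank $r\ge4$ and every $n\ge r+4$, by constructing signotopes with at most $\lceil\frac45(n-r+1)\rceil$ fliples. In rank~$4$ we lower this number to $\lceil\frac34n\rceil-2$. The constructions transfer the bundle replacement of Felsner, Roch, and Scheucher from pseudocircles to higher dimensions. All proofs can be checked by hand.

\medskip
\noindent{\small\textbf{Keywords.} signotope -- higher Bruhat order -- arrangement of pseudohyperplanes -- simplicial cell -- flip graph -- Felsner--Weil conjecture}
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $E$ be a linearly ordered set of $n\ge r$ elements. An \emph{$r$-signotope} on $E$ is a map $\sigma\colon\binom Er\to\{+,-\}$ such that, for every $(r+1)$-subset $Y=\{y_1<\dots<y_{r+1}\}$, the sequence
\begin{equation}\label{eq:packet}
\sigma(Y-y_1),\ \sigma(Y-y_2),\ \dots,\ \sigma(Y-y_{r+1})
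\end{equation}
changes sign at most once. The number $r$ is the \emph{rank}, and the sets $Y$ are the \emph{packets}. An $r$-set $X$ is a \emph{fliple} if reversing $\sigma(X)$ results in a signotope again. We write $f(\sigma)$ for the number of fliples. This is the degree of $\sigma$ in the \emph{flip graph} $G^r_n$, in which two $r$-signotopes on $n$ elements are adjacent if they differ in a single sign.

Under the name \emph{higher Bruhat orders}, these objects go back to Manin and Schechtman~\cite{MS89} and to Ziegler~\cite{Z93}. Signotopes of rank~$2$ are permutations, and those of rank~$3$ encode simple Euclidean arrangements of pseudolines~\cite{FW01}. In general, an $r$-signotope describes a simple arrangement of pseudohyperplanes in $\mathbb{R}^{r-1}$ which is cyclic at infinity, and its fliples describe the bounded simplicial cells. The problem of bounding the number of simplicial cells from below dates back to Levi~\cite{L26}.

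\subsection{Fliples in arbitrary rank}

By a theorem of Shannon~\cite{S79}, a simple arrangement of $n$ hyperplanes in $\mathbb{R}^{r-1}$ has at least $n-r+1$ bounded simplicial cells. The all-plus signotope has exactly this many fliples. Felsner and Weil proposed that no signotope has fewer.

\begin{conjecture}[Felsner and Weil~\cite{FW01}; see {\cite[Conjecture~1]{AFORSV24}}]
\label{conj:FW}
For $r\ge3$, the minimum degree of $G^r_n$ equals $n-r+1$, and $G^r_n$ is $(n-r+1)$-connected.
\end{conjecture}

For $r=3$, the statement on the degree is the theorem of Felsner and Kriegel~\cite{FK99} that a simple arrangement of $n$ pseudolines has at least $n-2$ triangles. Alves Radtke et al.~\cite{AFORSV24} proved that $G^3_n$ is $(n-2)$-connected for $n\le7$ and for $n\ge24$, and left the higher ranks open. We show that rank~$3$ is the last rank in which the conjecture can hold.

\begin{restatable}{theorem}{thmGeneral}
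\label{thm:general}
For all $n\ge r\ge4$ there is an $r$-signotope $\sigma$ on $n$ elements with
\[
f(\sigma)\le\Big\lceil\tfrac45\,(n-r+1)\Big\rceil .
\]
\end{restatable}

The right-hand side is smaller than $n-r+1$ as soon as $n\ge r+4$. The connectivity of a graph is at most its minimum degree, so both parts of Conjecture~\ref{conj:FW} fail for all $r\ge4$ and $n\ge r+4$, by a margin that is linear in $n-r$.

The method comes from Felsner, Roch, and Scheucher~\cite{FRS22}. They obtain arrangements of pseudocircles with few triangles by replacing a pseudocircle with a thin bundle. The crossings within the bundle, its \emph{twists}, are placed so that they destroy old triangles, and the replacement can be repeated. We replace two pseudohyperplanes by bundles at the same time. Their twists destroy two old simplices, and one of the new simplices is shared by both bundles. The net effect is an operation that adds four elements but only three fliples.

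\subsection{Tetrahedra in rank four}

In arbitrary rank we spend one additional element between two applications of the operation. In rank~$4$, where fliples are tetrahedra, this can be avoided.

\begin{restatable}{theorem}{thmFour}
\label{thm:four}
For every $n\ge4$ there is a $4$-signotope $\sigma$ on $n$ elements with $f(\sigma)\le\lceil\frac34n\rceil-2$.
\end{restatable}

Both constructions can be started from an arbitrary signotope. This gives the following analogue of the extension theorem in~\cite{FRS22}.

\begin{restatable}{proposition}{propExtension}
\label{prop:extension}
Let $r\ge4$ and $\varepsilon>0$. Every $r$-signotope is a restriction of an $r$-signotope $\hat\sigma$ on some number $\hat n$ of elements with $f(\hat\sigma)<(\frac45+\varepsilon)\hat n$. For $r=4$ the constant $\frac45$ can be replaced by~$\frac34$.
\end{restatable}

In fixed rank, a linear number of fliples is unavoidable. To our recollection, the following bound appears in Bergold's dissertation~\cite{B24}. We claim no novelty for it and include the short argument in Section~\ref{sec:lower}.

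\begin{restatable}{proposition}{propLower}
\label{prop:lower}
For $n>r\ge3$, every $r$-signotope on $n$ elements has at least $(2n-2)/r$ fliples.
\end{restatable}

Together with Theorem~\ref{thm:four}, this shows that the minimum degree of $G^4_8$ is exactly~$4$, whereas Conjecture~\ref{conj:FW} predicts~$5$.

\subsection{Related Work and Discussion}

Shannon's bound of $n$ simplicial cells in projective space is known to fail for oriented matroids. Roudneff and Sturmfels~\cite{RS88} found a simple arrangement of eight pseudoplanes with seven tetrahedra. Richter-Gebert~\cite{RG93} constructed arrangements of $4k$ pseudoplanes with $3k+1$ tetrahedra, and Bokowski and Rohlfs~\cite{BR01} improved the ratio to $5/7$. Recently, Gu and Knauer~\cite{GK26} gave a non-uniform oriented matroid of rank~$7$ without any simplicial cell. These constructions are not required to be cyclic at infinity, and Proposition~\ref{prop:lower} shows that this requirement is a real restriction.

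Our smallest example consists of four pairs of elements, and each of its fliples is a union of two pairs. This pattern is modelled on the eight-element examples of~\cite{RS88,RG93}. The example lies within the range of exhaustive enumeration, so it may have been noticed before, although we know of no reference. The main work here is to make the pattern repeatable within the class of signotopes and in every rank. For this we use the rotation of signotopes studied by Bergold, Felsner, and Scheucher~\cite{BFS25}.

We do not determine the minimum degree of $G^r_n$. In rank~$4$ the leading constant lies between $1/2$ and $3/4$. In higher rank it lies between $2/r$ and $4/5$.

\begin{problem}
Find the asymptotic minimum number of fliples of $r$-signotopes on $n$ elements. Does the leading constant tend to zero as $r$ grows?
\end{problem}

Our counterexamples start at $n=r+4$, which leaves the following question.

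\begin{problem}
Does every $r$-signotope on $r+3$ elements have at least four fliples?
\end{problem}

\section{Proof of Theorem~\ref{thm:general}}
\label{sec:general}

We identify the signs with $\pm1$ and write $X+y$ for $X\cup\{y\}$. It is convenient to picture the ground set on a circle, so that the last element is followed by the first.

\subsection{Breaks, rotations, and sources}

The elements of a packet $Y=\{y_1<\dots<y_{r+1}\}$ cut the circle into $r+1$ arcs. We call one of these arcs the \emph{break} of $Y$. If the sequence~\eqref{eq:packet} changes sign between its entries $i$ and $i+1$, then the break is the arc from $y_i$ to $y_{i+1}$. If the sequence is constant, then the break is the arc from $y_{r+1}$ to~$y_1$.

Reversing the $i$-th entry of~\eqref{eq:packet} leaves at most one sign change exactly if $y_i$ is an endpoint of the break. We say that an element $y\notin X$ \emph{blocks} the $r$-set $X$ if $y$ is not an endpoint of the break of $X+y$.

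\begin{observation}
\label{obs:block}
An $r$-set is a fliple if and only if no element blocks it.
\end{observation}

Let $J$ be a final segment of the ground set. Move $J$ to the front, keeping its internal order, and put
\[
\sigma^J(X)=(-1)^{|X\cap J|}\,\sigma(X).
\]
We call $\sigma^J$ a \emph{rotation} of $\sigma$; cf.~\cite{BFS25}. Suppose that $J$ consists of the last element only. For a packet containing this element, the sequence $s_1,\dots,s_{r+1}$ in~\eqref{eq:packet} turns into $s_{r+1},-s_1,\dots,-s_r$. The new sequence has at most one sign change and defines the same break. All other packets are unaffected. By induction on $|J|$ we obtain:

\begin{observation}
\label{obs:rotation}
A rotation of $\sigma$ is a signotope with the same breaks and the same fliples as~$\sigma$.
\end{observation}

A \emph{source} of $\sigma$ is a set $T$ of $r-1$ consecutive elements of the linear order such that
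\[
\sigma(T+y)=+\ \text{ for all $y$ before $T$,}\qquad
\sigma(T+y)=-\ \text{ for all $y$ after $T$.}
\]
Unlike the fliples, the sources depend on the rotation.

A signotope is \emph{capped} if all $r$-sets containing its last element have sign~$+$. To \emph{cap} a signotope means to append a new last element $e$ and to give the sign $+$ to all $r$-sets containing~$e$.

\begin{lemma}
\label{lem:cap}
Capping a signotope $\sigma$ with $q$ sources yields a signotope with $f(\sigma)+q$ fliples. The only source of a capped signotope is the set of its last $r-1$ elements.
\end{lemma}

\begin{proof}
A new packet $X+e$ has the sequence $+,\dots,+,\sigma(X)$, so the result is a signotope. The break of $X+e$ is the arc ending in $e$ if $\sigma(X)=-$, and the arc starting in $e$ if $\sigma(X)=+$. In particular, $e$ blocks no set, and the fliples avoiding $e$ are those of~$\sigma$.

Now consider an $r$-set $T+e$. An element $y$ is an endpoint of the break of $T+y+e$ if and only if either $y$ comes after all of $T$ and $\sigma(T+y)=-$, or $y$ comes before all of $T$ and $\sigma(T+y)=+$. Thus $T+e$ is a fliple exactly if $T$ is a source of~$\sigma$.

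In a capped signotope, a source has to contain the last element. Hence it is the set of the last $r-1$ elements, and this set is indeed a source.
\end{proof}

\subsection{The bundle operation}

Let $\sigma$ be a signotope of rank $r\ge4$ on $E$, and let $E$ be split into an initial segment $A$ and a final segment $C$. We call the split $(A,C)$ \emph{admissible} if
\begin{itemize}
\item[(S0)] $|A|\ge r-2$ and $|C|\ge2$, and $|C|=2$ unless $r=4$;
\item[(S1)] every source of $\sigma$ has at least two elements in $C$;
\item[(S2)] every source of $\sigma^C$ has at most one element in $C$.
\end{itemize}

\begin{lemma}
\label{lem:start}
If $\sigma$ is capped and $C$ consists of its last two elements, then $(E\setminus C,C)$ is admissible.
\end{lemma}

\begin{proof}
Condition (S0) holds because $n\ge r$, and (S1) follows from Lemma~\ref{lem:cap}. A source $T$ of $\sigma^C$ containing $C$ would consist of the first $r-1$ elements of the rotated order. There is an element $y$ after $T$, and $\sigma^C(T+y)=\sigma(T+y)=+$. Hence $T$ is not a source, and (S2) holds.
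\end{proof}

Given an admissible split, the \emph{bundle operation} inserts two new pairs $B=\{b_1<b_2\}$ and $D=\{d_1<d_2\}$ so that
\[
A<B<C<D .
\]
The \emph{type} of a set $X$ is the triple $(\beta,\gamma,\delta)=(|X\cap B|,|X\cap C|,|X\cap D|)$. We extend $\sigma$ to a sign map $\sigma'$ by giving every $r$-set that meets $B\cup D$ the sign $g(\beta,\gamma,\delta)$ from Table~\ref{tab:signs}. By (S0), such a set has $\gamma\le2$, except that $\gamma=3$ is possible if $r=4$ and $\beta+\delta=1$. So the table covers all cases.

\begin{table}[htb]
\centering
\begin{tabular}{c|cccccccc}
\toprule
$(\beta,\delta)$ & $(1,0)$ & $(0,1)$ & $(2,0)$ & $(0,2)$ & $(1,1)$ & $(2,1)$ & $(1,2)$ & $(2,2)$\\
\midrule
$\gamma=0$ & $+$ & $+$ & $-$ & $-$ & $-$ & $+$ & $+$ & $+$\\
$\gamma=1$ & $-$ & $+$ & $+$ & $-$ & $+$ & $+$ & $-$ & $-$\\
$\gamma=2$ & $+$ & $+$ & $-$ & $-$ & $+$ & $+$ & $-$ & $-$\\
$\gamma=3$ & $-$ & $+$ & & & & & &\\
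\bottomrule
\end{tabular}
\caption{The signs $g(\beta,\gamma,\delta)$ of the new $r$-sets.}
\label{tab:signs}
\end{table}

The pairs $B$ and $D$ are the bundles. The sign of a set with exactly one element from a bundle does not depend on which element it is. The signs of the sets containing both elements prescribe where the two cross, that is, they place the twist.

\begin{proposition}
\label{prop:bundle}
If $(A,C)$ is admissible, then $\sigma'$ is an $r$-signotope with $f(\sigma')=f(\sigma)+3$.
\end{proposition}

\begin{proof}
On the circle, mark four points which separate the classes $A,B,C,D$. We call them the \emph{walls} $AB$, $BC$, $CD$, and $DA$. A packet \emph{breaks at} a wall if its break contains this wall.

\begin{claim}
\label{claim:packets}
The map $\sigma'$ is a signotope. For an $r$-set $X\subseteq E$, $b\in B$, and $d\in D$,
\begin{itemize}
\item[(a)] $X+d$ breaks at $CD$ if $\sigma(X)=-$, and at $DA$ if $\sigma(X)=+$;
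\item[(b)] $X+b$ breaks at $AB$ if $\sigma^C(X)=-$, and at $BC$ if $\sigma^C(X)=+$.
\end{itemize}
A packet with at least two elements in $B\cup D$ breaks at the wall given in Table~\ref{tab:packets}.
\end{claim}

\begin{table}[htb]
\centering
\begin{tabular}{c|cccc|c}
\toprule
type of the packet & $A$ & $B$ & $C$ & $D$ & wall\\
\midrule
$(2,\gamma,0)$ & $(-1)^{\gamma+1}$ & $(-1)^{\gamma}$ & $(-1)^{\gamma}$ & & $AB$\\
$(0,\gamma,2)$ & $-$ & & $-$ & $+$ & $CD$\\
\midrule
$(1,0,1)$ & $-$ & $+$ & & $+$ & $AB$\\
$(1,1,1)$ & $+$ & $+$ & $-$ & $-$ & $BC$\\
$(1,2,1)$ & $+$ & $+$ & $+$ & $+$ & $DA$\\
$(1,3,1)$ & & $+$ & $+$ & $-$ & $CD$\\
\midrule
$(2,0,1)$ & $+$ & $-$ & & $-$ & $AB$\\
$(2,1,1)$ & $+$ & $+$ & $+$ & $+$ & $DA$\\
$(2,2,1)$ & $+$ & $+$ & $+$ & $-$ & $CD$\\
\midrule
$(1,0,2)$ & $+$ & $-$ & & $-$ & $AB$\\
$(1,1,2)$ & $-$ & $-$ & $+$ & $+$ & $BC$\\
$(1,2,2)$ & $-$ & $-$ & $-$ & $+$ & $CD$\\
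\midrule
$(2,0,2)$ & $+$ & $+$ & & $+$ & $DA$\\
$(2,1,2)$ & $-$ & $-$ & $+$ & $+$ & $BC$\\
$(2,2,2)$ & $-$ & $-$ & $-$ & $+$ & $CD$\\
\bottomrule
\end{tabular}
\caption{The signs $\sigma'(Y-y)$ for $y$ in each of the four classes, and the wall at which the packet $Y$ breaks. The entry of a class is to be ignored if $Y$ has no element in it.}
\label{tab:packets}
\end{table}

\noindent\textit{Proof of Claim~\ref{claim:packets}.}
Packets contained in $E$ keep their signs. The packet $X+d$ has the sequence $+,\dots,+,\sigma(X)$, which gives~(a).

Let $\gamma=|X\cap C|$. Removing an element of $A$, $B$, or $C$ from $X+b$ gives the sign $(-1)^\gamma$, $\sigma(X)$, or $(-1)^{\gamma-1}$, respectively. So there is at most one sign change. Since $\sigma^C(X)=(-1)^\gamma\sigma(X)$, we obtain~(b). This includes the cases where $X$ misses $A$ or $C$ and the sequence is constant.

Finally, let $Y$ be a packet of type $(\beta,\gamma,\delta)$ with $\beta+\delta\ge2$. Then $\gamma\le2$, except that $\gamma=3$ is possible if $r=4$, $\beta+\delta=2$, and $Y$ misses $A$. Removing an element of $A$, $B$, $C$, or $D$ gives the sign
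\[
g(\beta,\gamma,\delta),\qquad g(\beta-1,\gamma,\delta),\qquad g(\beta,\gamma-1,\delta),\qquad g(\beta,\gamma,\delta-1),
\]
respectively. Table~\ref{tab:packets} lists these values. Every row has at most one sign change, and the break contains the stated wall. Both facts persist when entries are omitted.
\qedclaim

By (a) and (b), no new element blocks an $r$-subset of $E$. Hence the fliples of $\sigma'$ inside $E$ are exactly the fliples of $\sigma$. It remains to go through the $26$ types of Table~\ref{tab:signs}.

\begin{claim}
\label{claim:blocked}
No fliple has one of the $19$ types listed in Table~\ref{tab:blocked}.
\end{claim}

\begin{table}[htb]
\centering
\begin{tabular}{l|c|c|c}
\toprule
type of $X$ & class of $y$ & wall of $X+y$ & separating classes\\
\midrule
$(1,1,2)$, $(2,1,2)$ & $A$ & $BC$ & $B$, $C$\\
$(0,1,2)$, $(0,2,2)$, $(2,2,1)$, $(1,2,2)$, $(2,2,2)$ & $A$ & $CD$ & $C$, $D$\\
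$(0,3,1)$, $(1,2,1)$ & $B$ & $CD$ & $C$, $D$\\
$(0,2,1)$, $(1,0,2)$ & $B$ & $DA$ & $D$, $A$\\
$(1,1,1)$, $(2,0,1)$ & $C$ & $DA$ & $D$, $B$\\
$(2,0,0)$, $(2,1,0)$ & $C$ & $AB$ & $A$, $B$\\
$(1,0,0)$, $(1,0,1)$ & $D$ & $AB$ & $A$, $B$\\
$(1,1,0)$, $(2,1,1)$ & $D$ & $BC$ & $B$, $C$\\
\bottomrule
\end{tabular}
\caption{Types of $r$-sets $X$ which are blocked by an element $y$.}
\label{tab:blocked}
\end{table}

\noindent\textit{Proof of Claim~\ref{claim:blocked}.}
Let $X$ be an $r$-set of one of these types, and choose $y\notin X$ in the class named in the second column. Such an element exists. If the class is $B$, $C$, or $D$, then $X$ has at most one element in it. If the class is $A$, then $\beta+\gamma+\delta\ge3$ and hence $|X\cap A|\le r-3<|A|$.

By Table~\ref{tab:packets}, the packet $X+y$ breaks at the wall in the third column. The two classes in the last column lie on the two different arcs between $y$ and this wall. Both contain an element of $X$. For $B$, $C$, and $D$ this can be read from the type, and where $A$ is used we have $\beta+\gamma+\delta\le3<r$. Thus $y$ is not an endpoint of the break, and $y$ blocks~$X$.
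\qedclaim

\begin{claim}
\label{claim:sources}
No fliple has type $(0,0,1)$, $(0,1,1)$, $(1,2,0)$, or $(1,3,0)$.
\end{claim}

\noindent\textit{Proof of Claim~\ref{claim:sources}.}
Suppose that $T+d$ is a fliple, where $T\subseteq E$ and $d\in D$. Then every $y\in E\setminus T$ is an endpoint of the break of $T+y+d$. By Claim~\ref{claim:packets}(a), either $y$ comes after all of $T$ and $\sigma(T+y)=-$, or $y$ comes before all of $T$ and $\sigma(T+y)=+$. So $T$ is a source of $\sigma$, and (S1) gives $\gamma\ge2$.

Suppose that $T+b$ is a fliple, where $T\subseteq E$ and $b\in B$. Starting at $b$, the circle runs through $E$ in the order $C<A$. The same argument with Claim~\ref{claim:packets}(b) shows that $T$ is a source of $\sigma^C$, and (S2) gives $\gamma\le1$.
\qedclaim

\begin{claim}
\label{claim:three}
Each of the types $(2,2,0)$, $(0,0,2)$, and $(2,0,2)$ contains exactly one fliple.
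\end{claim}

\noindent\textit{Proof of Claim~\ref{claim:three}.}
We read all breaks from Table~\ref{tab:packets}.

Let $X=B\cup T$ have type $(2,2,0)$. For $y\in D$, the packet $X+y$ breaks at $CD$, so $y$ does not block~$X$. For $y\in E\setminus T$ it breaks at $AB$, so $y$ blocks $X$ unless it comes after all of $T$ in the order $C<A$. Hence $X$ is a fliple exactly if $T$ consists of the first $r-2$ elements of this order. By (S0), this set has two elements in $C$, as required.

Let $X=D\cup T$ have type $(0,0,2)$. For $y\in B$, the packet $X+y$ breaks at $AB$, so $y$ does not block~$X$. For $y\in E\setminus T$ it breaks at $CD$, so $y$ blocks $X$ unless it comes after all of $T$. Hence $X$ is a fliple exactly if $T$ consists of the first $r-2$ elements of~$A$.

Let $X=B\cup D\cup T$ have type $(2,0,2)$. For $y\in C$, the packet $X+y$ breaks at $BC$, so $y$ does not block~$X$. For $y\in A\setminus T$ it breaks at $DA$, so $y$ blocks $X$ unless it comes before all of $T$. Hence $X$ is a fliple exactly if $T$ consists of the last $r-4$ elements of~$A$.
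\qedclaim

Claims~\ref{claim:blocked}--\ref{claim:three} cover $19+4+3=26$ types. Therefore $f(\sigma')=f(\sigma)+3$.
\end{proof}

As an example, apply the operation to the all-plus $4$-signotope on four elements, with $A=\{1,2\}$, $B=\{3,4\}$, $C=\{5,6\}$, and $D=\{7,8\}$. The sets with sign $-$ are
\[
1234,\quad 5678,\quad 1278,\quad 3456,\qquad 123x,\ 124x\ \ (x\ge5),\qquad x578,\ x678\ \ (x\le4).
\]
The fliples are $1256$, $3456$, $1278$, and $3478$.

\subsection{Repeating the operation}

By Lemma~\ref{lem:start}, capping makes the operation applicable again. By Lemma~\ref{lem:cap}, this costs one fliple per source. We therefore first pass to a rotation with at most one source.

\begin{lemma}
\label{lem:sourceD}
Let $\sigma'$ be obtained by the bundle operation, and let $T_B$ consist of the last $r-2$ elements of $A$ together with $b_1$. Then the rotation $(\sigma')^D$ has no source other than~$T_B$.
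\end{lemma}

\begin{proof}
The order of $\tau=(\sigma')^D$ is $D<A<B<C$. Let $T$ be a source of $\tau$.

Suppose that $T$ meets $D$. Since $|A|\ge r-2$, we have $T\subseteq D\cup A$, so $b_1$ comes after $T$. Depending on $|T\cap D|$, the sign $\tau(T+b_1)$ is $-g(1,0,1)=+$ or $g(1,0,2)=+$. This contradicts the definition of a source.

Hence $T$ has a type $(\beta,\gamma,0)$, and $d_1$ comes before $T$. Then $\tau(T+d_1)=-g(\beta,\gamma,1)$ has to be~$+$. By Table~\ref{tab:signs}, this forces $(\beta,\gamma)=(1,0)$. The only set of $r-1$ consecutive elements of type $(1,0,0)$ is~$T_B$.
\end{proof}

\thmGeneral*

\begin{proof}
Let $\sigma_0$ be the all-plus signotope on $r$ elements. It is capped and has one fliple. Given a capped signotope $\sigma_k$, we apply the bundle operation to the split from Lemma~\ref{lem:start} and obtain $\sigma_k'$. We then cap the rotation $(\sigma_k')^D$ and call the result $\sigma_{k+1}$.

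Proposition~\ref{prop:bundle} gives $f(\sigma'_k)=f(\sigma_k)+3$. Observation~\ref{obs:rotation} and Lemmas~\ref{lem:cap} and~\ref{lem:sourceD} give $f(\sigma_{k+1})\le f(\sigma_k')+1$. Hence $\sigma_k$ has $r+5k$ elements and at most $4k+1$ fliples.

Write $n=r+5k+j$ with $0\le j\le4$. If $j\le3$, we cap $\sigma_k$ another $j$ times. By Lemma~\ref{lem:cap}, the result has at most $4k+1+j$ fliples. If $j=4$, we take $\sigma_k'$, which has at most $4k+4$ fliples. In both cases the number of fliples is at most
\[
(n-r+1)-\Big\lfloor\frac{n-r+1}{5}\Big\rfloor=\Big\lceil\tfrac45\,(n-r+1)\Big\rceil .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:four} and Proposition~\ref{prop:extension}}
\label{sec:four}

In rank~$4$, condition (S0) allows the class $C$ to be large. We use this freedom to find an admissible split directly after a bundle operation. Note that a full turn multiplies all signs by $(-1)^4=+$. So a rotation of a $4$-signotope is determined by its linear order, and any two rotations are rotations of each other.

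\begin{lemma}
\label{lem:frame}
Let $\sigma$ be a $4$-signotope, and let $T$ be a triple which is consecutive both in the order of $\sigma$ and in the order of $\sigma^J$. Then $T$ is a source of $\sigma$ if and only if it is a source of~$\sigma^J$.
\end{lemma}

\begin{proof}
Since $T$ is consecutive in both orders and is not the whole ground set, it lies inside $J$ or inside the complement of $J$. If $y\notin T$ lies in the same part as $T$, then it stays on its side of $T$. Moreover, $|(T+y)\cap J|\in\{0,4\}$, so the sign of $T+y$ is kept. If $y$ lies in the other part, then it changes sides. In this case $|(T+y)\cap J|\in\{1,3\}$, so the sign is reversed.
\end{proof}

\begin{lemma}
\label{lem:again}
If a $4$-signotope $\sigma'$ is obtained by the bundle operation, then some rotation of $\sigma'$ has an admissible split.
\end{lemma}

\begin{proof}
Let $a^-<a^+$ be the last two elements of $A$, and let $c^-<c^+$ be the last two elements of $C$. Then $T_B=\{a^-,a^+,b_1\}$, and we put $T_D=\{c^-,c^+,d_1\}$.

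\begin{claim}
\label{claim:two}
Every source of a rotation of $\sigma'$ is equal to $T_B$ or to $T_D$.
\end{claim}

\noindent\textit{Proof of Claim~\ref{claim:two}.}
First consider the rotation $\tau$ with the order $B<C<D<A$. For a $4$-set $X$ of type $(\beta,\gamma,\delta)$ we have $\tau(X)=(-1)^{\beta+\gamma+\delta}\sigma'(X)$. Let $T$ be a source of $\tau$.

If $T$ meets $B$, then it has type $(2,1,0)$ or $(1,2,0)$, and $d_1$ comes after $T$. But $\tau(T+d_1)$ is $g(2,1,1)=+$ or $g(1,2,1)=+$, a contradiction. So $T$ has a type $(0,\gamma,\delta)$ with $\gamma+\delta\le3$, and $b_1$ comes before $T$. Thus
\[
\tau(T+b_1)=(-1)^{1+\gamma+\delta}g(1,\gamma,\delta)
\]
has to be $+$. By Table~\ref{tab:signs}, this holds only for $(\gamma,\delta)=(2,1)$, and so $T=T_D$.

Now let $T$ be a source of an arbitrary rotation. It consists of three consecutive elements on the circle. The walls $AB$ and $CD$ cut the circle into two arcs with at least four elements each, so $T$ straddles at most one of these walls. Hence $T$ is consecutive in the order of $\tau$ or in the order of $(\sigma')^D$. By Lemma~\ref{lem:frame}, it is a source of that rotation. The previous paragraph and Lemma~\ref{lem:sourceD} show that $T\in\{T_B,T_D\}$.
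\qedclaim

We cut the circle between $a^-$ and $a^+$ and between $c^-$ and $c^+$. The two resulting segments are
\[
A^*=\{c^+\}\cup D\cup(A-a^+)\qquad\text{and}\qquad C^*=\{a^+\}\cup B\cup(C-c^+).
\]
Let $\rho$ be the rotation of $\sigma'$ with the order $A^*<C^*$. Both segments have at least four elements, so (S0) holds.

In the order of $\rho$, the element $c^+$ is first and $c^-$ is last, so $T_D$ is not consecutive. The only possible source is $T_B$, which has two elements in $C^*$. This proves~(S1).

In the order of $\rho^{C^*}$, the element $a^+$ is first and $a^-$ is last, so $T_B$ is not consecutive. The only possible source is $T_D$, which has one element in $C^*$. This proves~(S2).
\end{proof}

\thmFour*

\begin{proof}
Write $n=4k+4+j$ with $0\le j\le3$. The all-plus signotope on four elements has one fliple and, by Lemma~\ref{lem:start}, an admissible split. By Lemma~\ref{lem:again}, we can apply the bundle operation $k$ times, rotating in between. By Proposition~\ref{prop:bundle} and Observation~\ref{obs:rotation}, the result has $4k+4$ elements and $3k+1$ fliples.

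This signotope has a rotation with at most one source, by Lemma~\ref{lem:sourceD} if $k\ge1$ and by Lemma~\ref{lem:cap} if $k=0$. We cap this rotation $j$ times. By Lemma~\ref{lem:cap}, we obtain a signotope on $n$ elements with at most $3k+1+j=\lceil\frac34n\rceil-2$ fliples.
\end{proof}

\propExtension*

\begin{proof}
Cap the given signotope, and let $t$ be the number of fliples of the result. By Lemma~\ref{lem:start}, the result can replace the all-plus signotope at the start of either construction. After $k$ rounds of the construction for Theorem~\ref{thm:general}, there are more than $5k$ elements and at most $t+4k$ fliples. For $r=4$, after $k$ rounds of the construction for Theorem~\ref{thm:four}, there are more than $4k$ elements and $t+3k$ fliples. For large $k$ this gives the stated bounds.

Capping and the bundle operation keep all existing signs. The rotations performed along the way can be undone at the end by turning the circle backwards, which does not affect the fliples. After this, the given signotope is a restriction of the final one.
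\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}
\label{sec:lower}

The proof uses the following result of Felsner and Weil~\cite[Lemma~10]{FW01}. Given an $r$-signotope $\sigma$, order the $(r-1)$-subsets of every $r$-set $X=\{x_1<\dots<x_r\}$ by
\[
X-x_1\succ\dots\succ X-x_r\ \text{ if }\sigma(X)=+,\qquad
X-x_1\prec\dots\prec X-x_r\ \text{ if }\sigma(X)=-.
\]
Then the transitive closure of these relations is a partial order. The connection between its down-sets and fliples is taken from~\cite{BFS25}.

\propLower*

\begin{proof}
Fix an element $e$ and rotate so that $e$ is last. Consider the above partial order for the restriction of $\sigma$ to $E-e$. The signotope condition on the packets containing $e$ says precisely that
\[
P=\{T:\sigma(T+e)=+\}
\]
is a down-set. Hence $T+e$ is a fliple whenever $T$ is maximal in $P$ or minimal in the complement of $P$. Call $e$ \emph{extreme} if $P$ or its complement is empty. An extreme element lies in at least one fliple, and every other element lies in at least two.

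Suppose that $e$ and $e'$ are extreme and are not neighbours on the circle. With $e$ in the last position, choose $x<e'<y<e$ and a set $R$ of $r-3$ further elements. Since $e$ is extreme, the sets $R\cup\{e,e',x\}$ and $R\cup\{e,e',y\}$ have the same sign. After the rotation that makes $e'$ last, their signs differ, so $e'$ is not extreme. This contradiction shows that the extreme elements are pairwise neighbours. As $n\ge4$, there are at most two of them. Counting incidences between elements and fliples gives $r\,f(\sigma)\ge2n-2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFORSV24}
Y.~Alves Radtke, S.~Felsner, J.~Obenaus, S.~Roch, M.~Scheucher, and B.~Vogtenhuber.
Flip graph connectivity for arrangements of pseudolines and pseudocircles.
In \emph{Proc.\ SODA 2024}. arXiv:2310.19711.

\bibitem{B24}
H.~Bergold.
\emph{Signotopes and Convex Drawings}.
Dissertation, Freie Universit\"at Berlin. doi:10.17169/refubium-42367.

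\bibitem{BFS25}
H.~Bergold, S.~Felsner, and M.~Scheucher.
An extension theorem for signotopes.
\emph{Combinatorial Theory} 5(4), \#2, 2025. arXiv:2303.04079.

\bibitem{BR01}
J.~Bokowski and H.~Rohlfs.
On a mutation problem for oriented matroids.
\emph{European J.\ Combin.} 22, 617--626, 2001.

\bibitem{FK99}
S.~Felsner and K.~Kriegel.
Triangles in Euclidean arrangements.
\emph{Discrete Comput.\ Geom.} 22, 429--438, 1999.

\bibitem{FRS22}
S.~Felsner, S.~Roch, and M.~Scheucher.
Arrangements of pseudocircles: On digons and triangles.
arXiv:2208.12110, 2022.

\bibitem{FW01}
S.~Felsner and H.~Weil.
Sweeps, arrangements and signotopes.
\emph{Discrete Appl.\ Math.} 109, 67--94, 2001.

\bibitem{GK26}
Q.~Gu and K.~Knauer.
Neither simpliciality nor mutation connectivity: conjectures of Las Vergnas and Cordovil--Las Vergnas fail.
arXiv:2609.15850, 2026.

\bibitem{L26}
F.~Levi.
Die Teilung der projektiven Ebene durch Gerade oder Pseudogerade.
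\emph{Ber.\ Math.-Phys.\ Kl.\ S\"achs.\ Akad.\ Wiss.} 78, 256--267, 1926.

\bibitem{MS89}
Yu.~I.~Manin and V.~V.~Schechtman.
Arrangements of hyperplanes, higher braid groups and higher Bruhat orders.
\emph{Adv.\ Stud.\ Pure Math.} 17, 289--308, 1989.

\bibitem{RG93}
J.~Richter-Gebert.
Oriented matroids with few mutations.
\emph{Discrete Comput.\ Geom.} 10, 251--269, 1993.

\bibitem{RS88}
J.-P.~Roudneff and B.~Sturmfels.
Simplicial cells in arrangements and mutations of oriented matroids.
\emph{Geom.\ Dedicata} 27, 153--170, 1988.

\bibitem{S79}
R.~W.~Shannon.
Simplicial cells in arrangements of hyperplanes.
\emph{Geom.\ Dedicata} 8, 179--187, 1979.

\bibitem{Z93}
G.~M.~Ziegler.
Higher Bruhat orders and cyclic hyperplane arrangements.
\emph{Topology} 32, 259--279, 1993.

\end{thebibliography}

\end{document}
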